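\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{\mathcal{F}_{>0}}
\newcommand{\Fn}{\mathcal{F}_{<0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thmintro}{Theorem}

\title{Divided differences and optimal collar lemmas for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a Hitchin representation in $PSL_n(\RR)$, the spectral radii of two intersecting closed curves satisfy $\lambda_1(\gamma)^{-1/(n-1)}+\lambda_1(\eta)^{-1/(n-1)}<1$. At every scale, this is optimal up to a factor of $n$ in the spectral radii.

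For the Hilbert length we prove a collar lemma whose exponent and constant are the best possible in every dimension. As a consequence, the Fuchsian collar inequality, which Lee and Zhang proposed as the sharp one and Tholozan proved for $n=3$, fails for every $n\geq 4$. It holds in all dimensions once its constant $1$ is replaced by $1/2$.
\end{abstract}

\maketitle

\section*{Introduction}

Two closed geodesics that intersect on a hyperbolic surface cannot both be short. By the collar lemma \cite{Kee74,Bus92}, their lengths $a$ and $b$ satisfy $\sinh(a/2)\sinh(b/2)>1$, and the constant $1$ cannot be improved.

Lee and Zhang \cite{LZ17} discovered that this phenomenon persists for Hitchin representations in $PSL_n(\RR)$. Write $\ell=\log(\lambda_1/\lambda_n)$ for the Hilbert length. They proved that intersecting curves $\gamma$ and $\eta$ satisfy
\begin{equation}
\label{eq:LZ}
e^{-\ell(\eta)}+e^{-\ell(\gamma)/(n-1)}<1,
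\end{equation}
and they raised the problem of finding a sharp version. Their candidate was the inequality that holds on the Fuchsian locus,
\begin{equation}
\label{eq:fuchsian}
\mathcal{S}(\gamma,\eta):=\sinh\left(\frac{\ell(\gamma)}{2(n-1)}\right)\sinh\left(\frac{\ell(\eta)}{2(n-1)}\right)>1.
\end{equation}
It would follow from their conjecture that every Hitchin length spectrum dominates a Fuchsian one. Tholozan \cite{Tho17} proved the conjecture, and hence \eqref{eq:fuchsian}, for $n=3$. Labourie observed that the conjecture is false for $n\geq 4$ (see \cite{LZ17,Tho17}). As far as we know, this left \eqref{eq:fuchsian} undecided.

The two inequalities are far apart. When $\gamma$ is short, \eqref{eq:LZ} bounds $\ell(\eta)$ below by about $\log(1/\ell(\gamma))$, while \eqref{eq:fuchsian} predicts $2(n-1)$ times as much. In this paper, we prove that the Fuchsian prediction has the right order of magnitude, uniformly in $n$. We also compute the exact constant for short curves, and find that it is not the Fuchsian one.

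The obstacle for $n\geq4$ is that there is no hyperbolic surface to compare with. We work instead with the two matrices themselves, and treat the collar lemma as an extremal problem for totally positive matrices.

\subsection*{The setup}

Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\Gamma$ and an auxiliary hyperbolic metric. We say that $\gamma,\eta\in\Gamma$ \emph{cross} if their axes meet transversally. Throughout, $n\geq 2$ and $\rho:\Gamma\to PSL_n(\RR)$ is a Hitchin representation. For $\gamma\neq1$, the element $\rho(\gamma)$ has a lift to $SL_n(\RR)$ with eigenvalues $\lambda_1(\gamma)>\dots>\lambda_n(\gamma)>0$ \cite{Lab06,FG06}. We identify $\rho(\gamma)$ with this lift.

Two crossing elements pair the opposite sides of an ideal quadrilateral. Each half of the quadrilateral carries a positive triple of flags, which determines an upper triangular matrix $u$ and a lower triangular matrix $l$. The matrix $\rho(\gamma)$ is built from the $u$'s, and $\rho(\eta)$ is built from the $l$'s (see Proposition \ref{prop:normalform}).

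The rows of $u^{-1}$ and the rows of $l^{-1}$ are the two sides of a single table of divided differences. This forces a trade-off between the sizes of $u$ and $l$, which is the source of both of our collar lemmas.

\subsection*{Main results}

Our first result involves only the top eigenvalues.

\begin{thmintro}[Theorem \ref{thm:radius}]
\label{intro:radius}
If $\gamma$ and $\eta$ cross, then
$$\lambda_1(\gamma)^{-\frac{1}{n-1}}+\lambda_1(\eta)^{-\frac{1}{n-1}}<1.$$
Conversely, if $X,Y>1$ satisfy $X^{-\frac1{n-1}}+Y^{-\frac1{n-1}}=1$, then some Hitchin representation of $\Gamma$ has a crossing pair with $\lambda_1(\gamma)<nX$ and $\lambda_1(\eta)<nY$.
\end{thmintro}

Since $n^{1/(n-1)}\to1$, no smaller constant works in all dimensions. Theorem \ref{intro:radius} gives
$$\mathcal{S}(\gamma,\eta)>\frac12$$
for every $n$. It also shows that a closed geodesic with a transverse self-intersection has Hilbert length greater than $2(n-1)\log 2$ (see Corollary \ref{coro:half}). The corresponding bound in \cite[Theorem 1.1]{LZ17} grows like $\log n$.

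In a fixed dimension, we obtain an inequality for the Hilbert length with the optimal constant.

\begin{thmintro}[Theorem \ref{thm:hilbert}]
\label{intro:hilbert}
If $\gamma$ and $\eta$ cross, then
$$\sinh\left(\frac{\ell(\gamma)}2\right)\sinh^{n-2}\left(\frac{\ell(\gamma)}4\right)e^{\ell(\eta)/2}\;\geq\;\left(\sin\frac{\pi}{2n}\right)^{-n}.$$
There is a family of Hitchin representations of $\Gamma$ along which $\ell(\gamma)\to0$ and the left-hand side converges to the right-hand side.
\end{thmintro}

The proof has two steps. We first bound $\ell(\eta)$ below by cross ratios between the eigenspaces of $\gamma$ and those of $\eta\gamma\eta^{-1}$, and use convexity to reduce the estimate of these cross ratios to the unipotent case. We are then left with two extremal problems, one for a flag and one for the eigenvalues of $\gamma$. They are solved by the zeros of the Chebyshev polynomial $T_n$ and by the extrema of $T_{n-1}$, respectively.

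This determines the fate of the Fuchsian inequality.

\begin{thmintro}[Theorem \ref{thm:kappa}]
\label{intro:kappa}
The smallest possible limit of $\mathcal{S}(\gamma,\eta)$, over Hitchin representations and crossing pairs with $\ell(\gamma)\to0$, is
$$\kappa_n=\frac1{n-1}\left(2\sin^n\frac{\pi}{2n}\right)^{-\frac1{n-1}}.$$
We have $\kappa_2=\kappa_3=1$, $\kappa_n<1$ for $n\geq4$, and $\kappa_n\to2/\pi$. In particular, \eqref{eq:fuchsian} fails for every $n\geq4$.
\end{thmintro}

Thus the infimum of $\mathcal{S}$ over all crossing pairs lies between $1/2$ and $\kappa_n$. For fixed $n\geq 4$, we do not determine the exact extremal pairs when neither curve is short.

\smallskip
\textbf{Question:} Does $\mathcal{S}(\gamma,\eta)>\kappa_n$ hold for all crossing pairs?
\smallskip

\subsection*{Related work}

After \cite{LZ17}, collar lemmas were obtained for maximal representations by Burger--Pozzetti \cite{BP17}, for partially hyperconvex representations by Beyrer--Pozzetti \cite{BP21}, and for all $\Theta$-positive representations by Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW}. Huang--Sun \cite{HS23} derived one from McShane identities. The inequalities of \cite{BP21,BGLPW} compare a weight of one curve with a single root of the other. They apply more widely than ours, but their lower bound for the length of $\eta$ grows at the same rate as in \eqref{eq:LZ}. Sharp collar lemmas were known for $PSL_3(\RR)$ \cite{Tho17} and for maximal representations in $SO_0(2,n)$ \cite{CTT19}, in both cases by comparison with a Fuchsian representation.

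Several of our tools come from elsewhere. The table of divided differences is a form of Neville elimination \cite{GP92} and of the Chamber Ansatz \cite{BFZ96}. The use of log-convexity for positive sums of monomials goes back to Kingman \cite{Kin61}, and Gupta \cite{Gup26} recently applied it to Hitchin length functions. For $n=3$, Lejtreger--Lema \cite{LL26} bound the Hilbert functional below by cross ratios of point--line pairs, which measure distances between parallel sets. Section \ref{sec:hilbert} uses the same cross ratios in dimension $n$, together with an inequality of Karlin--Ost \cite{KO85}.

The function minimized in Section \ref{subsec:chebyshev} is a product of Goncharov--Shen potentials \cite{GS15}. The link between critical points of such potentials and tridiagonal matrices is due to Givental \cite{Giv97} and Rietsch \cite{Rie08}. The nilpotent matrix that appears there is, up to signs, the one found in \cite{BDHVW}.

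\subsection*{Organization of the paper}

Section \ref{sec:positivity} recalls what we need from total positivity and puts a crossing pair in normal form. Section \ref{sec:table} proves two estimates for a single positive flag. The first one yields Theorem \ref{intro:radius} in Section \ref{sec:radius}. The second one yields Theorems \ref{intro:hilbert} and \ref{intro:kappa} in Section \ref{sec:hilbert}.

\section{Positivity and Hitchin representations}
\label{sec:positivity}

We begin with standard material, for which we refer to \cite{Lus94,BFZ96,FG06}. We then describe the image of a crossing pair.

\subsection{Totally positive matrices and flags}
\label{subsec:tp}

A matrix is \emph{totally positive} if all its minors are positive. Let $U_{>0}$ be the set of upper triangular unipotent matrices whose minors are positive, except for those that vanish on all upper triangular matrices. Let $L_{>0}$ be its transpose, and let $A$ be the group of positive diagonal matrices of determinant one. The set of totally positive matrices in $SL_n(\RR)$ is $U_{>0}AL_{>0}=L_{>0}AU_{>0}$.

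Set $J=\diag(1,-1,1,\dots)$ and $g^\iota=Jg^{-1}J$. The map $\iota$ reverses products, and for $g\in SL_n(\RR)$ every minor of $g^\iota$ is a minor of $g$. It preserves $U_{>0}$, $L_{>0}$ and total positivity.

We write $F^k$ for the $k$-dimensional subspace of a complete flag $F$. Let $F_\infty$ and $F_0$ be the flags fixed by the upper and by the lower triangular matrices. The sets of \emph{positive} and \emph{negative} flags are
$$\Fp=U_{>0}F_0=L_{>0}F_\infty,\qquad \Fn=J\Fp=U_{>0}^{-1}F_0=L_{>0}^{-1}F_\infty.$$
Both are invariant under $A$. For $F\in\Fp$, we denote by $u=u(F)\in U_{>0}$ and $l=l(F)\in L_{>0}$ the unique elements with
$$F=uF_0=lF_\infty.$$
For flags named $F_1,F_2$ we write $u_j=u(F_j)$ and $l_j=l(F_j)$.

Let $F^\perp$ be the flag of orthogonal complements. We have
\begin{equation}
\label{eq:negative}
F^\perp=u^{-T}F_\infty=l^{-T}F_0,\qquad JF=(u^\iota)^{-1}F_0=(l^\iota)^{-1}F_\infty.
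\end{equation}
So $F\mapsto F^\perp$ and $F\mapsto JF$ are both bijections from $\Fp$ to $\Fn$.

A flag is positive if and only if, for each $k$, the Pl\"ucker coordinates of $F^k$ are nonzero and of the same sign. For $F\in\Fp$ and $I\subset\{1,\dots,n\}$, let $\Delta_I>0$ be the minor of $l(F)$ in the rows $I$ and the first $|I|$ columns, with $\Delta_\emptyset=1$. Then $\Delta_{[1,k]}=1$. The interval minors $\Delta_{[a,b]}$ with $2\leq a\leq b\leq n$ give a diffeomorphism from $\Fp$ onto $\RR_{>0}^{n(n-1)/2}$, and we call them the \emph{coordinates} of $F$.

A quadruple of flags is \emph{positive} if it is a $GL_n(\RR)$-translate of $(F_\infty,E,F_0,F)$ with $E\in\Fn$ and $F\in\Fp$. This notion is invariant under dihedral permutations \cite{FG06}.

\subsection{Positive representations}

We use two results of Fock and Goncharov. The first provides our lower bounds.

\begin{thm}[{\cite[Theorem 1.15]{FG06}, \cite{Lab06}}]
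A Hitchin representation admits an equivariant map $\xi$ from the circle $\partial\Gamma$ to the space of flags that sends cyclically ordered quadruples to positive quadruples.
\end{thm}

The second is needed only to construct examples. Let $\Sigma$ be a compact surface with boundary, together with an ideal triangulation of its interior. A representation of $\pi_1(\Sigma)$ is \emph{positive} if one can equivariantly assign flags to the vertices of the lifted triangulation, so that the four flags around each edge form a positive quadruple. We say that it has \emph{loxodromic boundary} if each boundary holonomy has eigenvalues of distinct moduli. The ratios of consecutive eigenvalues are nonconstant monomials in the Fock--Goncharov coordinates, so this condition is dense among positive representations.

Fix a one-holed torus in $S$ with standard generators $\gamma_0,\eta_0$. Note that these two elements cross. Cutting the torus along $\gamma_0$ gives a pair of pants with fundamental group $\langle\gamma_0,\eta_0\gamma_0\eta_0^{-1}\rangle$. The gluing theorem for positive representations has the following special cases.

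\begin{thm}[{\cite[Theorem 7.6]{FG06}}]
\label{thm:gluing}
A positive representation with loxodromic boundary extends to a Hitchin representation of $\Gamma$ in each of these situations:
\begin{enumerate}
\item it is a representation of the one-holed torus;
\item it is a representation of the pair of pants, and the images of $\gamma_0$ and $\eta_0\gamma_0\eta_0^{-1}$ have the same eigenvalues.
\end{enumerate}
\end{thm}

\subsection{Frames}

Choose either orientation of $\partial\Gamma$, and let $(a,b)$ be the open arc running from $a$ to $b$.

\begin{defi}
A matrix $g\in GL_n(\RR)$ is a \emph{frame} for $(a,b)$ if
$$\xi(a)=gF_0,\quad \xi(b)=gF_\infty,\quad \xi((a,b))\subset g\Fp,\quad \xi((b,a))\subset g\Fn.$$
\end{defi}

By equivariance, $\rho(\gamma)g$ is then a frame for $(\gamma a,\gamma b)$.

\begin{lemma}
\label{lemma:frames}
Frames have the following properties.
\begin{enumerate}
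\item Every arc has a frame, unique up to scalars and right multiplication by $A$.
\item If $\xi(a)=gF_0$ and $\xi(b)=gF_\infty$, then $g$ is a frame as soon as one of the two inclusions holds at one point.
\item If $g,g'$ are frames for $(a,b)$ and $(a',b')$, and $[a',b']\subset(a,b)$, then $g^{-1}g'$ is a scalar multiple of a totally positive matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a diagonal matrix sends some positive flag to a positive flag, or some negative flag to a negative flag. Looking at the lines of these flags, we see that its entries have the same sign. So it lies in $\RR^*A$.

For $c\in(a,b)$ and $c'\in(b,a)$, positivity of $(\xi(b),\xi(c'),\xi(a),\xi(c))$ gives a matrix that satisfies the conditions of the definition at $a,b,c,c'$. By the first paragraph, its class modulo $\RR^*A$ is determined by the conditions at $a,b,c$, and also by those at $a,b,c'$. Hence this class depends on neither $c$ nor $c'$. This proves (1) and (2).

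For (3), we may assume $g=1$. Put $u=u(\xi(a'))$. Since $\xi(a)=F_0\in u\Fn$, item (2) shows that $u$ is a frame for $(a',b)$. Put $l=l(u^{-1}\xi(b'))$. Since $\xi(b)=uF_\infty\in ul\Fn$, the totally positive matrix $ul$ is a frame for $(a',b')$. We conclude by (1).
\end{proof}

\subsection{Crossing pairs}

The next lemma is the classical fact that a crossing pair uniformizes a one-holed torus.

\begin{lemma}
\label{lemma:quadrilateral}
If $\gamma$ and $\eta$ cross, there is $x\in\partial\Gamma$ with $\gamma\eta x=\eta\gamma x=:y$ such that $x,\eta x,y,\gamma x$ are distinct and cyclically ordered.
\end{lemma}

\begin{proof}
The group $\langle\gamma,\eta\rangle$ is free of rank two. Let $x$ be a fixed point of the hyperbolic element $c=(\eta\gamma)^{-1}\gamma\eta$. If two of the four points coincided, then one of $\gamma$, $\eta$, $\gamma\eta$, $\gamma^{-1}\eta$ would fix $x$. It would then commute with $c$, which does not happen in the free group.

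Choose a projective coordinate with $(x,\eta x,y,\gamma x)=(-1,0,t,\infty)$. Then $\gamma$ and $\eta$ are represented by matrices
$$\begin{pmatrix}t+\alpha&t\\1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}t&t\\1&1+\beta\end{pmatrix},$$
whose determinants $\alpha$ and $t\beta$ are positive. Their commutator has eigenvalue $-\beta/\alpha$ at $x$. Two hyperbolic elements with crossing axes have a commutator of trace less than $2$, so this eigenvalue is negative. Therefore $\beta>0$ and $t>0$.
\end{proof}

Given a crossing pair, we orient $\partial\Gamma$ so that $x,\eta x,y,\gamma x$ appear in this order.

\begin{prop}
\label{prop:normalform}
If $\gamma$ and $\eta$ cross, there are $F_1,F_2\in\Fp$ and $d,d'\in A$ such that, after conjugation,
\begin{equation}
\label{eq:normalform}
\rho(\gamma)=u_1\,d\,u_2^T,\qquad \rho(\eta)=l_1\,d'\,l_2^T.
\end{equation}
Conversely, for any $F_1,F_2,d,d'$, these two matrices are the images of $\gamma_0,\eta_0$ under a positive representation of the one-holed torus.
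\end{prop}

\begin{proof}
Conjugate so that the identity is a frame for $(\eta x,\gamma x)$. Then $\xi(y)=F_1$ and $\xi(x)=F_2^\perp$ for some positive flags $F_1,F_2$. By \eqref{eq:negative} and Lemma \ref{lemma:frames}(2), the matrices
$$u_1,\qquad l_1,\qquad u_2^{-T},\qquad l_2^{-T}$$
are frames for $(y,\gamma x)$, $(\eta x,y)$, $(\eta x,x)$ and $(x,\gamma x)$, respectively. Now $\gamma$ maps the third arc to the first, and $\eta$ maps the fourth to the second. Uniqueness of frames gives \eqref{eq:normalform} up to scalars. Both sides have positive eigenvalues and determinant one, so the scalars equal $1$.

For the converse, the two matrices pair the opposite sides of a quadrilateral decorated by the positive quadruple $(F_\infty,F_2^\perp,F_0,F_1)$. We triangulate it by the diagonal from $F_0$ to $F_\infty$. The quadruples around the other two edges of the torus are
$$u_1\cdot(F_\infty,\,u_1^{-1}F_0,\,F_0,\,du_2^TF_\infty)\quad\text{and}\quad l_1\cdot(F_\infty,\,l_1^{-1}F_\infty,\,F_0,\,d'l_2^TF_0),$$
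and both are positive.
\end{proof}

\section{Divided differences of a positive flag}
\label{sec:table}

This section concerns a single positive flag $F$ and the matrices $u=u(F)$ and $l=l(F)$. We prove two estimates, each saying that $u$ and $l$ cannot both be small.

\subsection{The table}

For $1\leq a\leq b\leq n$, define a linear functional on $\RR^n$ by
$$\delta_{[a,b]}(w)=\sum_{i=a}^b\Delta_{[a,b]\setminus\{i\}}\,w_i.$$
By Laplace expansion, $\delta_{[a,b]}$ vanishes on $JF^{b-a}$. The space $JF^k$ projects isomorphically onto any $k$ coordinates. Hence, up to scale, $\delta_{[a,b]}$ is the only functional supported on $[a,b]$ that vanishes on $JF^{b-a}$. We call $\delta_{[a,b]}$ a \emph{divided difference}, because $\delta_{[a,b]}\circ J$ is proportional to the classical one when $F^k$ consists of the values of the polynomials of degree less than $k$ at $n$ nodes.

\begin{lemma}
\label{lemma:table}
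The divided differences have the following properties.
\begin{enumerate}
\item For $a<b$,
$$\Delta_{[a+1,b-1]}\,\delta_{[a,b]}=\Delta_{[a+1,b]}\,\delta_{[a,b-1]}+\Delta_{[a,b-1]}\,\delta_{[a+1,b]}.$$
\item The $k$-th row of $u^\iota$ is $\delta_{[k,n]}$, divided by its coefficient of $w_k$.
\item The $k$-th row of $l^\iota$ is $\delta_{[1,k]}$, divided by its coefficient of $w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the coefficients of $w_a$ and of $w_b$ agree on both sides. The difference is thus supported on $b-a-1$ coordinates. It vanishes on $JF^{b-a-1}$, so it is zero.

The $k$-th row of $u^{-1}$ is supported on $[k,n]$, has coefficient $1$ at $k$, and vanishes on $uF_0^{n-k}=F^{n-k}$. This gives (2). In the same way, the $k$-th row of $l^{-1}$ is supported on $[1,k]$ and vanishes on $F^{k-1}$, which gives (3).
\end{proof}

A \emph{posynomial} is a finite sum of monomials, with real exponents and positive coefficients, in some positive variables. By H\"older's inequality, the logarithm of a posynomial is a convex function of the logarithms of the variables.

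\begin{coro}
\label{coro:posynomial}
Every minor of $u$, $l$, $u^\iota$ or $l^\iota$ is either identically zero or a posynomial in the coordinates of $F$.
\end{coro}

\begin{proof}
Let $\bar\delta_{[a,b]}$ be $\delta_{[a,b]}$ divided by its coefficient of $w_a$. By Lemma \ref{lemma:table}(1), we have $\bar\delta_{[a,b]}=\bar\delta_{[a,b-1]}+t_{ab}\,\bar\delta_{[a+1,b]}$, where $t_{ab}$ is a Laurent monomial in the coordinates. Let $X_m$ be the matrix whose $k$-th row is $\bar\delta_{[k,\min(k+m,n)]}$. Then $X_0=1$, $X_{n-1}=u^\iota$, and
$$X_m=\Big(1+\sum_{k\leq n-m}t_{k,k+m}E_{k,k+1}\Big)X_{m-1},$$
where the $E_{ij}$ are the matrix units. The nonzero minors of a bidiagonal matrix are products of its entries. So the claim for $u^\iota$ follows from the Cauchy--Binet formula. For $l^\iota$ we normalize the coefficient of $w_b$ instead. Finally, the minors of $u$ and $l$ are minors of $u^\iota$ and $l^\iota$.
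\end{proof}

\subsection{A product estimate}

We now apply the inequality of arithmetic and geometric means at every entry of the table, always with the same weights.

\begin{prop}
\label{prop:product}
Let $p,q>0$ with $p+q=1$, and set $R=p^{-p}q^{-q}$. There are vectors $m,m'\in\RR^n_{>0}$, each with sum $n$ and different from $(1,\dots,1)$, with the following property. For every $F\in\Fp$ there are $c,c'>0$ such that
$$c^{\,q}\,c'^{\,p}=R^{\binom n2}$$
and, for all $w\in\RR^n_{>0}$,
$$\prod_k(u^\iota w)_k\geq c\prod_iw_i^{m_i},\qquad \prod_k(l^\iota w)_k\geq c'\prod_iw_i^{m'_i}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lemma:table}(1) and induction on $b-a$, we can choose positive multiples $\hat\delta_{[a,b]}$ of the divided differences such that $\hat\delta_{[a,a]}(w)=w_a$ and
$$\hat\delta_{[a,b]}=\alpha_{ab}\,\hat\delta_{[a,b-1]}+\beta_{ab}\,\hat\delta_{[a+1,b]},\qquad \alpha_{ab},\beta_{ab}>0,\qquad \alpha_{ab}^{\,q}\,\beta_{ab}^{\,p}=1.$$
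The inequality of means gives $\hat\delta_{[a,b]}(w)\geq R\;\hat\delta_{[a,b-1]}(w)^q\,\hat\delta_{[a+1,b]}(w)^p$. By induction,
\begin{equation}
\label{eq:binomial}
\hat\delta_{[a,b]}(w)\geq R^{\,b-a}\prod_{i=a}^bw_i^{\mu_{ab}(i)},\qquad \mu_{ab}(i)=\binom{b-a}{i-a}p^{i-a}q^{b-i}.
\end{equation}

The coefficient of $w_k$ is $\prod_{b>k}\alpha_{kb}$ in $\hat\delta_{[k,n]}$, and it is $\prod_{a<k}\beta_{ak}$ in $\hat\delta_{[1,k]}$. Multiply \eqref{eq:binomial} over the intervals $[k,n]$, and separately over the intervals $[1,k]$. By Lemma \ref{lemma:table}, we get the two inequalities with
$$c=\frac{R^{\binom n2}}{\prod_{a<b}\alpha_{ab}},\quad c'=\frac{R^{\binom n2}}{\prod_{a<b}\beta_{ab}},\quad m_i=\sum_{k\leq i}\mu_{kn}(i),\quad m_i'=\sum_{k\geq i}\mu_{1k}(i).$$
The relation between $c$ and $c'$ follows from $\alpha_{ab}^{\,q}\beta_{ab}^{\,p}=1$. The vectors $m,m'$ do not depend on $F$, and each is a sum of $n$ probability vectors. Finally, $m_1=q^{n-1}$ and $m'_n=p^{n-1}$ differ from $1$.
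\end{proof}

\subsection{The Chebyshev flag}
\label{subsec:chebyshev}

The second estimate involves only the entries next to the diagonal. Define
$$W(F)=\prod_{k=1}^{n-1}4\,u_{k,k+1}\,l_{k+1,k},\qquad K_n=\left(\sin\frac\pi{2n}\right)^{-n}.$$
Put $\theta_k=(2k-1)\pi/2n$. Let $F_*$ be the flag for which $F_*^j$ consists of the vectors $(P(\cos\theta_k))_{k=1}^n$, with $P$ a polynomial of degree less than $j$. Its Pl\"ucker coordinates are Vandermonde determinants at monotone nodes, so $F_*$ is positive.

\begin{prop}
\label{prop:chebyshev}
For every $F\in\Fp$ we have $W(F)\geq W(F_*)=K_n^2$.
\end{prop}

\begin{proof}
By Corollary \ref{coro:posynomial}, $\log W$ is convex in logarithmic coordinates. So it is enough to show that $F_*$ is a critical point, and to compute $W(F_*)$.

Put $s_k=2\sin\theta_k$, and note that $s_n=s_1$. Define a tridiagonal matrix $Q$ by
$$(Qf)_k=\frac{f_{k-1}-f_{k+1}}{s_k},\qquad\text{where } f_0:=f_1\text{ and } f_{n+1}:=f_n.$$
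The sequence $f_k=\cos(j\theta_k)$ satisfies these two boundary conditions, and for it
$$(Qf)_k=\sin\left(\frac{j\pi}n\right)\frac{\sin(j\theta_k)}{\sin\theta_k}.$$
This is a polynomial of degree less than $j$ in $\cos\theta_k$. Hence $QF_*^{j+1}\subset F_*^{j}$ for all $j$. It follows that $\tr(QB)=0$ for every matrix $B$ that preserves $F_*$.

Let $u,l$ be the matrices of $F_*$, and let $Y=\diag(Y_1,\dots,Y_n)$. Both $uYu^{-1}$ and $lYl^{-1}$ preserve $F_*$. Taking their traces against $Q$ gives
$$\frac{Y_1-Y_n}{s_1}=\sum_k\frac{u_{k,k+1}}{s_{k+1}}(Y_k-Y_{k+1})=\sum_k\frac{l_{k+1,k}}{s_k}(Y_k-Y_{k+1}).$$
Since $Y$ is arbitrary,
\begin{equation}
\label{eq:entries}
u_{k,k+1}=\frac{s_{k+1}}{s_1},\qquad l_{k+1,k}=\frac{s_k}{s_1}.
\end{equation}

Now take a smooth path of flags $u(t)F_0=l(t)F_\infty$ passing through $F_*$ at $t=0$. The matrix $(l(t)l^{-1})^{-1}u(t)u^{-1}$ fixes $F_*$, so its derivative $\dot uu^{-1}-\dot ll^{-1}$ at $t=0$ preserves $F_*$. Taking the trace against $Q$, we obtain
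$$\sum_k\frac{\dot u_{k,k+1}}{s_{k+1}}+\sum_k\frac{\dot l_{k+1,k}}{s_k}=0.$$
By \eqref{eq:entries}, this says that the derivative of $\log W$ vanishes.

Finally, the numbers $e^{2i\theta_k}$ are the roots of $z^n+1$, so $\prod_ks_k=\prod_k|1-e^{2i\theta_k}|=2$. Then \eqref{eq:entries} gives $W(F_*)=4^{n-1}\cdot4/s_1^{2n}=K_n^2$.
\end{proof}

\section{The collar lemma for the spectral radius}
\label{sec:radius}

Here we combine the normal form with the product estimate to prove the following.

\begin{thm}
\label{thm:radius}
If $\gamma$ and $\eta$ cross, then
$$\lambda_1(\gamma)^{-\frac{1}{n-1}}+\lambda_1(\eta)^{-\frac{1}{n-1}}<1.$$
Conversely, if $X,Y>1$ satisfy $X^{-\frac1{n-1}}+Y^{-\frac1{n-1}}=1$, then some Hitchin representation of $\Gamma$ has a crossing pair with $\lambda_1(\gamma)<nX$ and $\lambda_1(\eta)<nY$.
\end{thm}

\subsection{From products to eigenvalues}

The next lemma turns Proposition \ref{prop:product} into an eigenvalue bound that does not depend on the diagonal factors in \eqref{eq:normalform}.

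\begin{lemma}
\label{lemma:perron}
Let $m\in\RR^n_{>0}$ have sum $n$ and be different from $(1,\dots,1)$. Let $B_1,B_2$ be both in $U_{>0}$ or both in $L_{>0}$. Suppose that $c_1,c_2>0$ satisfy
$$\prod_k(B_jw)_k\geq c_j\prod_iw_i^{m_i}\qquad\text{for all } w\in\RR^n_{>0}\text{ and } j=1,2.$$
Then for every $d\in A$, the top eigenvalue $\lambda$ of $dB_1B_2^T$ satisfies $\lambda^n>c_1c_2$.
\end{lemma}

\begin{proof}
Let $v$ be a positive eigenvector for $\lambda$, given by the Perron--Frobenius theorem. Put $w=B_2^Tv$. Since $\det d=1$,
$$\lambda^n\prod_kv_k=\prod_k(B_1w)_k\geq c_1\prod_iw_i^{m_i}.$$
Define $w'_i=m_i/w_i$. Then $\langle v,B_2w'\rangle=\langle w,w'\rangle=n$, so the inequality of means gives
$$1\geq\prod_kv_k\,(B_2w')_k\geq c_2\prod_kv_k\prod_im_i^{m_i}w_i^{-m_i}.$$
Multiplying the two estimates yields $\lambda^n\geq c_1c_2\prod_im_i^{m_i}$. The last product exceeds $1$ by strict convexity of $t\log t$.
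\end{proof}

\subsection{Proof of Theorem \ref{thm:radius}}

\begin{proof}[Proof of the inequality]
Crossing is preserved by taking inverses, so it suffices to prove the inequality for $\gamma^{-1}$ and $\eta^{-1}$. Apply $\iota$ to \eqref{eq:normalform}. We find that $\rho(\gamma)^{-1}$ and $\rho(\eta)^{-1}$ are conjugate to
$$d^{-1}u_1^\iota(u_2^\iota)^T\qquad\text{and}\qquad d'^{-1}l_1^\iota(l_2^\iota)^T.$$

Fix $p,q>0$ with $p+q=1$, and let $c_j,c_j'$ be the constants of Proposition \ref{prop:product} for $F_j$. By Lemma \ref{lemma:perron}, we have $\lambda_1(\gamma^{-1})^n>c_1c_2$ and $\lambda_1(\eta^{-1})^n>c_1'c_2'$. Therefore
$$\lambda_1(\gamma^{-1})^{q}\,\lambda_1(\eta^{-1})^{p}>\left(p^{-p}q^{-q}\right)^{n-1}.$$
Put $\sigma=\lambda_1(\gamma^{-1})^{-1/(n-1)}$ and $\tau=\lambda_1(\eta^{-1})^{-1/(n-1)}$. The last inequality reads $(\sigma/q)^q(\tau/p)^p<1$. For $q=\sigma/(\sigma+\tau)$ it becomes $\sigma+\tau<1$.
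\end{proof}

\begin{proof}[Proof of the converse]
There is $t>0$ with $X=(1+t)^{n-1}$ and $Y=(1+1/t)^{n-1}$. Let $F$ be the positive flag for which $F^k$ consists of the vectors $(t^{-i}P(i))_{i=1}^n$ with $\deg P<k$. Then $\delta_{[a,b]}(w)$ is proportional to $\sum_i\binom{b-a}{i-a}t^iw_i$. By Lemma \ref{lemma:table}, the $k$-th row of $u^\iota$ has sum $(1+t)^{n-k}$, and the $k$-th row of $l^\iota$ has sum $(1+1/t)^{k-1}$.

In \eqref{eq:normalform}, take $F_1=F_2=F$, $d_k=(1+t)^{n+1-2k}$ and $d'_k=(1+1/t)^{2k-n-1}$. This gives a positive representation $\rho_0$ of the one-holed torus, with
$$\tr\rho_0(\gamma_0^{-1})=\sum_kd_k^{-1}\sum_j(u^\iota_{kj})^2\leq\sum_kd_k^{-1}(1+t)^{2(n-k)}=nX.$$
In the same way, $\tr\rho_0(\eta_0^{-1})\leq nY$. All eigenvalues are positive, so $\lambda_1(\gamma_0^{-1})<nX$ and $\lambda_1(\eta_0^{-1})<nY$. These strict inequalities survive a small perturbation to a positive representation with loxodromic boundary. Such a representation extends to a Hitchin representation by Theorem \ref{thm:gluing}.
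\end{proof}

\begin{coro}
\label{coro:half}
If $\gamma$ and $\eta$ cross, then $\mathcal{S}(\gamma,\eta)>1/2$. If $\gamma$ crosses one of its conjugates, then $\lambda_1(\gamma)>2^{n-1}$ and $\ell(\gamma)>2(n-1)\log2$.
\end{coro}

\begin{proof}
We have $e^{\ell(\gamma)}=\lambda_1(\gamma)\lambda_1(\gamma^{-1})$. After inverting $\gamma$ or $\eta$ if necessary, we may assume $\lambda_1(\gamma)\leq e^{\ell(\gamma)/2}$ and $\lambda_1(\eta)\leq e^{\ell(\eta)/2}$. Put $\sigma=e^{-\ell(\gamma)/2(n-1)}$ and $\tau=e^{-\ell(\eta)/2(n-1)}$. Theorem \ref{thm:radius} gives $\tau<1-\sigma$, and so
$$\mathcal{S}(\gamma,\eta)=\frac{(1-\sigma^2)(1-\tau^2)}{4\sigma\tau}>\frac{(1+\sigma)(2-\sigma)}4>\frac12.$$
For the second claim, apply the theorem to $\gamma$ and its conjugate, and then to their inverses.
\end{proof}

\section{The sharp constant for the Hilbert length}
\label{sec:hilbert}

The Hilbert length of $\eta$ involves both $\rho(\eta)$ and its inverse. In this section we estimate the two together, which leads to the optimal constant.

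\begin{thm}
\label{thm:hilbert}
If $\gamma$ and $\eta$ cross, then
\begin{equation}
\label{eq:hilbert}
\sinh\left(\frac{\ell(\gamma)}2\right)\sinh^{n-2}\left(\frac{\ell(\gamma)}4\right)e^{\ell(\eta)/2}\geq K_n.
\end{equation}
For the pair $(\gamma_0,\eta_0)$, there is a family of Hitchin representations along which $\ell(\gamma_0)\to0$ and the left-hand side converges to $K_n$.
\end{thm}

\subsection{Cross ratios of eigenspaces}

Fix a crossing pair, and write $\gamma'=\eta\gamma\eta^{-1}$, $g=\rho(\gamma)$ and $g'=\rho(\gamma')$. Let $P_i$ and $P_i'$ be the spectral projections of $g$ and $g'$ for the eigenvalue $\lambda_i=e^{t_i}$. The number $\tr(P_iP_j')$ is the cross ratio of the images and kernels of these two projections. Put
$$D_i=\prod_{k\neq i}2\sinh\frac{|t_i-t_k|}2.$$
The adjugate of $\lambda_i-g$ is $\prod_{k\neq i}(\lambda_i-\lambda_k)P_i$. Since $\det g=1$, this means that
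\begin{equation}
\label{eq:adj}
\lambda_i^{-(n-2)/2}\adj(\lambda_i-g)=\pm D_iP_i,
\end{equation}
and likewise for $g'$. Our goal in this subsection is the following estimate.

\begin{prop}
\label{prop:crossratio}
For all $i,j$, we have $D_iD_j\,|\tr(P_iP_j')|\geq K_n^2$.
\end{prop}

We need a normal form for $(g,g')$ in which the eigenvalues may appear in any order. This is an instance of the Weyl group symmetry of \cite{FG06}, and we give a direct proof.

\begin{lemma}
\label{lemma:pants}
Let $h,h'\in A$ each list the eigenvalues of $g$ in some order. There are $F_1,F_2\in\Fp$ such that, after conjugation,
\begin{equation}
\label{eq:pants}
g=u_1\,h\,u_2^\iota,\qquad g'=l_1\,h'\,l_2^\iota.
\end{equation}
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{lemma:quadrilateral}, put $a=\eta x$ and $b=y$. Then $\gamma a=\gamma'a=b$. Since $\gamma$ maps $[\eta x,x]$ onto $[y,\gamma x]$, its fixed points lie in $(x,\eta x)$ and $(y,\gamma x)$. So the fixed points of $\gamma$ lie in $(b,a)$, and those of $\gamma'$ lie in $\eta(x,\gamma x)=(a,b)$.

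Conjugate so that the identity is a frame for $(a,b)$. By Lemma \ref{lemma:frames}(3), the subarc bounded by the fixed points of $\gamma'$ has a totally positive frame $V$. As $g'$ fixes $VF_0$ and $VF_\infty$, the columns of $V$ are its eigenvectors. Any set of columns of $V$ spans a subspace with positive Pl\"ucker coordinates. Hence every $g'$-invariant flag is positive.

Let $w_0$ be the antidiagonal permutation matrix. It preserves $\Fp$ and exchanges $F_0$ with $F_\infty$, so $Jw_0$ is a frame for $(b,a)$. The same argument shows that every $g$-invariant flag lies in $Jw_0\Fp=\Fn$.

Let $E$ be any $g$-invariant flag and $E'$ any $g'$-invariant flag. We have shown that $(\xi(b),E,\xi(a),E')$ is positive. By cyclic invariance, we can conjugate so that
$$(E,\xi(a),E',\xi(b))=(F_\infty,JF_2,F_0,F_1),\qquad F_1,F_2\in\Fp.$$
By \eqref{eq:negative}, the matrices $u_1^{-1}g(u_2^\iota)^{-1}$ and $l_1^{-1}g'(l_2^\iota)^{-1}$ fix both $F_0$ and $F_\infty$, so they are diagonal. Their entries are the eigenvalues of $g$ and $g'$, in orders that we can prescribe by choosing $E$ and $E'$.
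\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossratio}]
For arbitrary $F_1,F_2\in\Fp$ and $h,h'\in A$, define $g,g'$ by \eqref{eq:pants} and set
$$Z(F_1,F_2,h,h')=\frac{\adj(h_1-g)_{1n}\;\adj(h'_n-g')_{n1}}{(h_1h'_n)^{(n-2)/2}}.$$
For our pair, apply Lemma \ref{lemma:pants} with $h_1=\lambda_i$ and $h'_n=\lambda_j$. The images of the two adjugates are then the first and the last coordinate axes. So the numerator of $Z$ is the trace of their product, and \eqref{eq:adj} gives $|Z|=D_iD_j|\tr(P_iP_j')|$. We will show that $Z\geq K_n^2$ everywhere.

First, $Z$ is a posynomial. Indeed, $\adj(z-g)_{1n}$ is the minor of $g-z$ in the rows $1,\dots,n-1$ and the columns $2,\dots,n$. The terms $-z$ lie just below the diagonal of this submatrix, so each one comes with an extra sign in the expansion. We get
$$\adj(z-g)_{1n}=\sum_{I\subset\{2,\dots,n-1\}}z^{\,n-2-|I|}\,\det g_{\{1\}\cup I,\;I\cup\{n\}}.$$
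The transposed formula holds for $g'$. By Corollary \ref{coro:posynomial} and the Cauchy--Binet formula, $Z$ is a posynomial in the coordinates of $F_1,F_2$ and the entries of $h,h'$.

Second, $Z$ is invariant under the involution
$$(F_1,F_2,h,h')\mapsto(F_2,F_1,h^{-1},h'^{-1}),$$
which replaces $(g,g')$ by $(g^\iota,g'^\iota)$. To see this, let $\lambda$ be an eigenvalue of $g$. We have $\lambda^{-1}-g^{-1}=-\lambda^{-1}g^{-1}(\lambda-g)$ and $\adj(\lambda-g)\,g=\lambda\adj(\lambda-g)$. Hence
$$\lambda^{(n-2)/2}\adj(\lambda^{-1}-g^{-1})=(-1)^{n-1}\lambda^{-(n-2)/2}\adj(\lambda-g).$$
Conjugation by $J$ multiplies the corner entries by $(-1)^{n-1}$, which cancels the sign. The same computation applies to $g'$.

In logarithmic coordinates, $\log Z$ is convex and the involution is linear. So the value of $Z$ at a point is at least its value at the midpoint between that point and its image. This midpoint has the form $(F,F,1,1)$. There $g=uu^\iota$ and $g'=ll^\iota$ are unipotent, with entries $2u_{k,k+1}$ and $2l_{k+1,k}$ next to the diagonal. The two minors defining $Z$ are then triangular, and
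$$Z(F,F,1,1)=W(F)\geq K_n^2$$
by Proposition \ref{prop:chebyshev}.
\end{proof}

\subsection{An extremal problem for the eigenvalues}

The next lemma is a hyperbolic variant of Chebyshev's extremal property.

\begin{lemma}
\label{lemma:nodes}
If the distinct real numbers $t_1,\dots,t_n$ lie in an interval of length $\ell$, then
$$\sum_i\frac1{D_i}\geq\frac1{\sinh(\ell/2)\sinh^{n-2}(\ell/4)}.$$
\end{lemma}

\begin{proof}
The $D_i$ depend only on differences, so we may assume $|t_i|\leq\ell/2$. Let $T_{n-1}$ be the Chebyshev polynomial, and put
$$f(t)=T_{n-1}\left(\frac{\sinh(t/2)}{\sinh(\ell/4)}\right).$$
Then $|f(t_i)|\leq1$, and $e^{(n-1)t/2}f(t)$ is a polynomial of degree $n-1$ in $e^t$. Lagrange interpolation gives
$$f(t)=\sum_if(t_i)\prod_{k\neq i}\frac{\sinh((t-t_k)/2)}{\sinh((t_i-t_k)/2)}.$$
The leading coefficient of $T_{n-1}$ is $2^{n-2}$. So the coefficients of $e^{\pm(n-1)t/2}$ in $f$ have absolute value $C=1/(2\sinh^{n-1}(\ell/4))$. Comparing with the right-hand side and writing $\sigma=\sum_kt_k$, we get
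$$Ce^{\pm\sigma/2}\leq\sum_i\frac{e^{\pm t_i/2}}{D_i}.$$
The sum of these two inequalities gives $C\leq\cosh(\ell/4)\sum_i1/D_i$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hilbert}}

\begin{proof}[Proof of the inequality]
Consider the arc that is bounded by the fixed points of $\gamma$ and contains the attracting point of $\eta$. Conjugate so that the identity is a frame for it. Then $g$ is diagonal, and we number its eigenvalues so that $P_i=E_{ii}$. The element $\eta$ maps the closure of the arc into its interior. By Lemma \ref{lemma:frames}(3), $M=\rho(\eta)$ is totally positive, and hence so is $M^\iota$. Moreover,
\begin{equation}
\label{eq:entriesM}
M_{ij}\,M^\iota_{ji}=|M_{ij}(M^{-1})_{ji}|=|\tr(P_iP_j')|.
\end{equation}

Let $v$ and $v'$ be positive eigenvectors of $M$ and $(M^\iota)^T$. Their eigenvalues are $\lambda_1(\eta)$ and $1/\lambda_n(\eta)$. Put $z_i=(v_iv_i')^{1/2}$. The Cauchy--Schwarz inequality and Proposition \ref{prop:crossratio} give
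$$e^{\ell(\eta)/2}z_i\;\geq\;\sum_j(M_{ij}M^\iota_{ji})^{1/2}z_j\;\geq\;K_nD_i^{-1/2}\sum_jD_j^{-1/2}z_j.$$
Multiply by $D_i^{-1/2}$ and sum over $i$. We obtain $e^{\ell(\eta)/2}\geq K_n\sum_i1/D_i$, and Lemma \ref{lemma:nodes} gives \eqref{eq:hilbert}.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $u,l$ be the matrices of $F_*$, and let $x_k=\cos\frac{(k-1)\pi}{n-1}$. For $\varepsilon\geq0$, put
$$h=\diag(e^{\varepsilon x_1},\dots,e^{\varepsilon x_n})\in A,\qquad g_\varepsilon=u\,h\,u^\iota,\qquad g'_\varepsilon=l\,h\,l^\iota.$$

We first realize this pair inside a Hitchin representation. Consider the quadrilateral decorated by $(F_\infty,JF_*,F_0,F_*)$, with its diagonal from $F_0$ to $F_\infty$. The matrix $g_\varepsilon$ pairs the two sides at $F_\infty$, and $g_\varepsilon'$ pairs the two sides at $F_0$. The quotient is a pair of pants. The quadruples around its other two edges are
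$$u\cdot(F_\infty,\,u^{-1}F_0,\,F_0,\,hu^\iota F_0)\quad\text{and}\quad l\cdot(F_\infty,\,l^{-1}F_\infty,\,F_0,\,hl^\iota F_\infty).$$
Both are positive, so $\gamma_0\mapsto g_\varepsilon$ and $\eta_0\gamma_0\eta_0^{-1}\mapsto g_\varepsilon'$ define a positive representation.

The third boundary holonomy $g_\varepsilon'^{-1}g_\varepsilon$ is conjugate to $\big(u^\iota(l^\iota)^{-1}\big)\,h^{-1}\,(l^{-1}u)\,h$. Here $l^{-1}u$ maps $F_0$ to $F_\infty$, and $u^\iota(l^\iota)^{-1}$ maps $F_\infty$ to $F_0$. So the product fixes $F_0$. Its eigenvalues on the successive quotients of $F_0$ are $b_k\,h_{n+1-k}/h_k=b_ke^{-2\varepsilon x_k}$, where the $b_k\neq0$ do not depend on $\varepsilon$. These have distinct moduli for all small $\varepsilon>0$. For such $\varepsilon$, Theorem \ref{thm:gluing} provides a Hitchin extension $\rho_\varepsilon$, and $\ell(\gamma_0)=2\varepsilon$.

Next we choose the twist along $\gamma_0$. As in the proof of the inequality, conjugate so that $g_\varepsilon$ is diagonal and $M=\rho_\varepsilon(\eta_0)$ is totally positive. Replacing $M$ by $Md$ with $d\in A$ does not change $g'_\varepsilon$, nor the boundary holonomy of the torus. Since $A$ is connected, this yields another Hitchin representation. Take $d_i$ proportional to $(M^\iota_{ii}/M_{ii})^{1/2}$. By \eqref{eq:entriesM}, the new representation satisfies
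$$e^{\ell(\eta_0)/2}\leq\Big(\tr(Md)\,\tr\big((Md)^{-1}\big)\Big)^{1/2}=\sum_i|\tr(P_iP_i')|^{1/2}.$$

Finally, let $\varepsilon\to0$. By \eqref{eq:adj} and continuity of the adjugate,
$$D_i^2\,|\tr(P_iP_i')|\longrightarrow\big|\tr\big(\adj(1-g_0)\adj(1-g_0')\big)\big|=W(F_*)=K_n^2.$$
Since $T_{n-1}(x_i)=(-1)^{i-1}$, Lagrange interpolation shows that $\sum_i\prod_{k\neq i}|x_i-x_k|^{-1}$ is the leading coefficient $2^{n-2}$ of $T_{n-1}$. Therefore
$$e^{\ell(\eta_0)/2}\leq(1+o(1))\,K_n\sum_i\frac1{D_i}=(1+o(1))\,K_n\frac{2^{n-2}}{\varepsilon^{n-1}}.$$
On the other hand, $\sinh(\varepsilon)\sinh^{n-2}(\varepsilon/2)\sim\varepsilon^{n-1}/2^{n-2}$. Together with \eqref{eq:hilbert}, this shows that the left-hand side of \eqref{eq:hilbert} converges to $K_n$.
\end{proof}

\subsection{Failure of the Fuchsian inequality}

It remains to express Theorem \ref{thm:hilbert} in terms of the product $\mathcal{S}$ from \eqref{eq:fuchsian}.

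\begin{thm}
\label{thm:kappa}
Let $\kappa_n=\frac1{n-1}(K_n/2)^{1/(n-1)}$. Along any sequence of Hitchin representations and crossing pairs with $\ell(\gamma)\to0$, we have $\liminf\mathcal{S}(\gamma,\eta)\geq\kappa_n$. Along some such sequence, $\mathcal{S}(\gamma,\eta)\to\kappa_n$. Moreover, $\kappa_2=\kappa_3=1$, $\kappa_n<1$ for $n\geq4$, and $\kappa_n\to2/\pi$ as $n\to\infty$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the left-hand side of \eqref{eq:hilbert}. If $\ell(\gamma)\to0$, then $\ell(\eta)\to\infty$ by Theorem \ref{thm:hilbert}, and $\Lambda\sim2(\ell(\gamma)/4)^{n-1}e^{\ell(\eta)/2}$. Hence
$$\mathcal{S}(\gamma,\eta)\sim\frac{\ell(\gamma)}{4(n-1)}\,e^{\frac{\ell(\eta)}{2(n-1)}}\sim\frac1{n-1}\left(\frac\Lambda2\right)^{\frac1{n-1}}.$$
The first two claims now follow from Theorem \ref{thm:hilbert}.

We have $K_2=2$ and $K_3=8$, so $\kappa_2=\kappa_3=1$. For $n\geq3$, concavity of the sine on $[0,\pi/6]$ gives $\sin(\pi/2n)\geq3/(2n)$. Thus
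$$\kappa_n^{-(n-1)}=2(n-1)^{n-1}\sin^n\frac\pi{2n}\;\geq\;\frac2n\left(\frac32\right)^n\left(1-\frac1n\right)^{n-1}.$$
For $n=4$ the right-hand side is $2187/2048>1$. For $n\geq5$ it exceeds $\frac{2}{en}(3/2)^n>1$. Lastly, $\sin(\pi/2n)\sim\pi/2n$ gives $\kappa_n\to2/\pi$.
\end{proof}

\end{document}
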